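# A short proof of Ozeki's theorem on weak $(\varphi,\hat G)$-modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ozeki determined which Galois lattices come from Liu's weak $(\varphi,\hat G)$-modules. We give a short proof, valid for all primes and all heights, with no case distinctions. It needs neither a classification of potentially semi-stable lattices nor any earlier theorem on potential semi-stability.

## 1. Introduction

### The theorem

Let $K$ be a complete discretely valued field of characteristic $0$ with perfect residue field $k$ of characteristic $p\ge2$. Put $F=W(k)[1/p]$. Fix a uniformizer $\pi$, with minimal polynomial $E$ of degree $e$ over $F$. Fix compatible $p^n$-th roots $\pi_n$ of $\pi$ and compatible primitive roots of unity $\zeta_{p^n}$. Put

$$K_n=K(\pi_n),\quad K_\infty=\bigcup_n K_n,\quad G=G_K,\quad G_\infty=G_{K_\infty},\quad \hat G=\mathrm{Gal}(K_\infty(\mu_{p^\infty})/K).$$

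Let $m_0$ be the largest integer with $\zeta_{p^{m_0}}\in K$, and set $L=K_{m_0}$. The extension $L/K$ is Galois and totally ramified.

Let $R=\varprojlim\mathcal O_{\bar K}/p$, $u=[(\pi_n)_n]$ and $t=\log[(\zeta_{p^n})_n]$. Let $\mathfrak S=W(k)[[u]]\subset W(R)$, and write $E$ also for $E(u)$. Let $S\subset A_{\rm cris}$ be the $p$-adic completion of $W(k)[u,E^i/i!]_{i\geq 0}$. With $q(i)=\lfloor i/(p-1)\rfloor$, Liu's rings are

$$\mathcal R=\Big\{\sum_{i\ge0}f_i\,\frac{t^i}{p^{q(i)}q(i)!}\ :\ f_i\in S[1/p],\ f_i\to0\Big\}\subset B^+_{\rm cris},\qquad \widehat{\mathcal R}=\mathcal R\cap W(R).$$

They are stable under $\varphi$ and $G$, and $G$ acts on them through $\hat G$ [L2, §2.2].

Fix $r\ge0$. A *Kisin module* (always of height $\le r$) is a finite free $\mathfrak S$-module $\mathfrak M$ with a semilinear map $\varphi$ whose matrix $P$ satisfies $E^rP^{-1}\in M_d(\mathfrak S)$. A *weak $(\varphi,\hat G)$-module* is a Kisin module with a continuous semilinear $\hat G$-action on $\widehat{\mathcal R}\otimes_{\varphi,\mathfrak S}\mathfrak M$ that commutes with $\varphi$ and for which $G_\infty$ fixes $1\otimes\mathfrak M$ pointwise. Continuity refers to the weak topology of $W(R)$. The associated representation of $G$ is

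$$\hat T(\mathfrak M)=\mathrm{Hom}_{\widehat{\mathcal R},\varphi}(\widehat{\mathcal R}\otimes_{\varphi,\mathfrak S}\mathfrak M,\,W(R)),\qquad (gf)(x)=g(f(g^{-1}x)).$$

All representations are continuous and of finite rank. The cyclotomic character $\chi$ has Hodge–Tate weight $1$.

> **Theorem (Ozeki).** For a free $\mathbb Z_p$-representation $T$ of $G$, the following are equivalent.
>
> **(i)** $T\cong\hat T(\mathfrak M)$ for a weak $(\varphi,\hat G)$-module $\mathfrak M$ of height $\le r$.
>
> **(ii)** There is a semi-stable representation $V$ of $G$, with Hodge–Tate weights in $[0,r]$, such that $T[1/p]\cong V$ as representations of $G_L$.

### Previous work

Liu [L2] proved that lattices in semi-stable representations with weights in $[0,r]$ satisfy (i). He also proved that (i) implies semi-stability over some $K_n$ [L2, Theorem 4.2.2], and he asked for the essential image of $\hat T$. Ozeki [Oz] answered the question in three stages.

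1. For (ii)⇒(i), he introduces $(\varphi,\hat G_L,K)$-modules, proves that they classify potentially semi-stable lattices, and computes their Galois action using Breuil modules.
2. For the converse, he first proves (ii) with $K_m$ in place of $L$, where $p^m$ is the number of $p$-power roots of unity in $K^{\rm ur}$. This uses a corrected form of Liu's Theorem 4.2.2 and a comparison of filtered Breuil modules over $K$ and $K_m$.
3. He lowers $m$ to $m_0$ by a case analysis involving $p$, $m_0$ and $K_\infty\cap K(\mu_{p^\infty})$.

Gao [Ga], completing an approach of Caruso [Ca], later proved that all representations of finite $E$-height are potentially semi-stable. That deeper work gives another route to a statement like stage 2. It does not replace stages 1 and 3, since finite height alone does not give the level $m_0$. I know of no other proof of the theorem, though I have not been able to search the literature.

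### What is new

The theorem is Ozeki's. The contribution here consists of three short arguments that replace the three stages.

1. Two actions of $G$ that agree on the normal subgroup $G_L$ differ by $G_\infty$-endomorphisms. These automatically act on the Kisin module after inverting $p$. This gives (ii)⇒(i) with no new category and no computation of the action (§4).
2. The Hodge filtration is cut out by linear equations whose coefficients visibly lie in $K$ (§5, Step 5).
3. The stabilizer of an explicit basis of periods is the kernel of a linear representation, so it is normal in $G$. This gives $m_0$ directly, and $m$ never appears (§5, Step 4).

Steps 1–3 of §5 adapt computations of Breuil [Br, §6] and Liu ([L1, §7], [L2, §4.2]). The expansions in Lemma 2 also go back to [L1, §7.1]. All of these are proved in full below. The idea of finishing by descending the filtration and applying Colmez–Fontaine is Ozeki's.

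## 2. Background

We use four published results, all of which Ozeki's proof also uses. Put $T_{\mathfrak S}(\mathfrak M)=\mathrm{Hom}_{\mathfrak S,\varphi}(\mathfrak M,W(R))$.

**(A)** [Ki, 2.1.4, 2.1.12, 2.1.15] The functor $T_{\mathfrak S}$, from Kisin modules to free $\mathbb Z_p$-representations of $G_\infty$, preserves ranks and is fully faithful. Every $G_\infty$-stable lattice in $T_{\mathfrak S}(\mathfrak M)[1/p]$ again comes from a Kisin module. (The bound $r$ on the height is preserved because $\mathfrak S[1/p]\cap\mathfrak S[1/E]=\mathfrak S$.)

**(B)** [L1, Theorem 3.2.2] Let $(b_j)$ and $(f_i)$ be bases of $\mathfrak M$ and $T_{\mathfrak S}(\mathfrak M)$, and let $Y=(f_i(b_j))$. Then $\det Y\ne0$ and $\mathfrak t^rY^{-1}\in M_d(W(R))$. Here $\mathfrak t\in W(R)\smallsetminus pW(R)$ satisfies $\varphi(\mathfrak t)=pE(0)^{-1}E\,\mathfrak t$.

**(C)** [L2, Theorem 2.3.1] Every $G$-stable lattice in a semi-stable representation of $G$ with weights in $[0,r]$ satisfies (i).

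For the fourth result, put $\ell=\log(u/\pi)\in B_{\rm dR}^+$. We use the same ring $B_{\rm st}=B_{\rm cris}[\ell]\subset B_{\rm dR}$ for both $K$ and $L$.

**(D)** [Fo], [CF, Théorème A] Let $K'$ be $K$ or $L$, and let $U$ be a $\mathbb Q_p$-representation of $G_{K'}$. The space $D_{{\rm st},K'}(U)=(B_{\rm st}\otimes U)^{G_{K'}}$ has $F$-dimension at most $\dim U$, with equality exactly when $U$ is semi-stable. The functor $D_{{\rm st},K'}$ is an equivalence from semi-stable representations to weakly admissible filtered $(\varphi,N)$-modules over $K'$. The filtration is induced by the $t^iB_{\rm dR}^+\otimes U$, and its jumps are the Hodge–Tate weights of $U^\vee$.

We also use these basic facts about period rings.

- Each of $t$, $\ell$, $E$ generates the kernel of $\theta:B_{\rm dR}^+\to\widehat{\bar K}$, and $E$ generates the kernel of $\theta$ on $W(R)$.
- An element of $B_{\rm dR}$ fixed by an open subgroup of $G$ is algebraic over $K$.
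- We have $\varphi(E)\in pS^\times$ and $u^n\in\lfloor n/e\rfloor!\,S$. The ring $S[1/p]$ embeds $\varphi$-equivariantly in $F[[u]]$.

The matrix $Y$ in (B) is **invertible over both $W(\mathrm{Frac}\,R)$ and $B_{\rm dR}^+$**. The first claim holds because $p\nmid\mathfrak t$. For the second, suppose that $\theta(\mathfrak t)=0$ and write $\mathfrak t=Ew$ with $w\in W(R)$. Then $\varphi(E)\varphi(w)=pE(0)^{-1}E^2w$. Reducing modulo $p$ shows that $\bar E^{p-2}\bar w^{p-1}$ is a unit, so $w$ is a unit. Applying $\theta$ now contradicts $\varphi(E)\in pS^\times$.

Finally, define $c:G\to\mathbb Z_p$ by $g(\pi_n)=\zeta_{p^n}^{c(g)}\pi_n$. Then

$$c(gh)=c(g)+\chi(g)c(h),\qquad g(t)=\chi(g)t,\qquad g(\ell)=\ell+c(g)t.$$

Moreover, $c(g)=c(g')$ if and only if $gG_\infty=g'G_\infty$.

## 3. Three lemmas

**Lemma 1.** *Every field $K'$ with $K\subset K'\subsetneq K_\infty$ is one of the $K_n$. The extension $K_n/K$ is Galois only if $n\le m_0$.*

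*Proof.* We first show that every $p$-power root of unity in $K_n$ lies in $K$. By induction it suffices to treat $n=1$. If the claim fails, there is such a root $\zeta\in K_1\smallsetminus K$ with $\zeta^p\in K$. Then $K_1=K(\zeta)$ is Galois over $K$, so it contains $\zeta_p$. The degree $[K(\zeta_p):K]$ divides both $p$ and $p-1$, so $\zeta_p\in K$. Kummer theory gives $\pi\in(\zeta^p)^{\mathbb Z}K^{\times p}$, which is impossible for a uniformizer.

If $K_n/K$ is Galois, then $\zeta_{p^n}\in K_n$. Hence $\zeta_{p^n}\in K$ and $n\le m_0$.

Now let $K\subset K'\subset K_n$ with $[K_n:K']=p^j$. The norm of $\pi_n$ to $K'$ is $\zeta\pi_{n-j}$ for a $p$-power root of unity $\zeta\in K_n$. Since $\zeta\in K$, we get $K_{n-j}\subset K'$, with equality by degrees. An arbitrary subextension of $K_\infty/K$ is a union of finite ones, so the lemma follows. ∎

In particular, the abelian extension $K_\infty\cap K(\mu_{p^\infty})$ of $K$ is finite. So $K_\infty\not\subset K(\mu_{p^\infty})$, and $\chi(G_\infty)$ is open in $\mathbb Z_p^\times$. We can therefore choose

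$$\tau\in G\ \text{ with }\ \chi(\tau)=1,\ c(\tau)\ne0,\qquad h\in G_\infty\ \text{ with }\ a:=\chi(h)\in\mathbb Z_{>1}.\tag{1}$$

**Lemma 2.** *The elements $\ell,t\in B_{\rm dR}^+$ satisfy no nonzero formal power series relation over $K$, and $S[1/p]\subset K[[\ell]]$. Each $x\in\mathcal R$ has a unique expansion $x=\sum x_it^i$ in $B_{\rm dR}^+$ with $x_i\in S[1/p]$. The expansion of $\varphi(x)$ is $\sum p^i\varphi(x_i)t^i$.*

*Proof.* The element $z=\theta(\ell/t)$ satisfies $\tau(z)=z+c(\tau)$. Its orbit is infinite, so it is transcendental over $K$. If a nonzero series $f$ has lowest homogeneous part $f_n$, of degree $n$, then $\theta(f(\ell,t)/t^n)=f_n(z,1)\neq0$. This proves the first claim.

An element of $S$ is a $p$-adically convergent sum $\sum a_i(u)E^i/i!$ with polynomials $a_i$. The maps $B^+_{\rm cris}\to B_{\rm dR}^+/t^n$ are continuous. So these sums, and the sums defining $\mathcal R$, converge $t$-adically in $B_{\rm dR}^+$ to the same values. Since $u=\pi\exp\ell$, we obtain $S[1/p]\subset K[[\ell]]$ and the existence of the expansions. Uniqueness follows from the first claim. The last assertion follows from $\varphi(t)=pt$ and the continuity of $\varphi$ on $B^+_{\rm cris}$. ∎

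Let $T$ be a free $\mathbb Z_p$-representation of $G$ of rank $d$. A *Kisin module for $T$* is a Kisin module $\mathfrak M$ with an identification $T|_{G_\infty}=T_{\mathfrak S}(\mathfrak M)$. By (B), evaluation gives an embedding

$$\mathfrak M\subset\mathrm{Hom}_{\mathbb Z_p}(T,W(R))=W(R)\otimes T^\vee .$$

On the right, $\varphi$ acts on the first factor and $G$ acts diagonally. The embedding respects $\varphi$, and $G_\infty$ fixes its image pointwise.

We write bases as row vectors. If $\mathbf b$ is a basis of $\mathfrak M$, then $\mathbf b$ and $\varphi(\mathbf b)$ have coordinate matrices $Y$ and $\varphi(Y)$ in a basis of $T^\vee$. Hence $\alpha\otimes x\mapsto\alpha\varphi(x)$ identifies $\widehat{\mathcal R}\otimes_{\varphi,\mathfrak S}\mathfrak M$ with

$$\widehat{\mathfrak M}:=\text{the $\widehat{\mathcal R}$-span of }\varphi(\mathfrak M)\text{ in }W(R)\otimes T^\vee .$$

**Lemma 3.** *The representation $T$ satisfies (i) if and only if it has a Kisin module $\mathfrak M$ such that $\widehat{\mathfrak M}[1/p]$ is $G$-stable.*

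*Proof.* Frobenius is bijective on $W(R)$. So for any Kisin module there is a bijection

$$T_{\mathfrak S}(\mathfrak M)\to\mathrm{Hom}_{\widehat{\mathcal R},\varphi}(\widehat{\mathcal R}\otimes_{\varphi,\mathfrak S}\mathfrak M,W(R)),\qquad f\mapsto\big(\alpha\otimes x\mapsto\alpha\varphi(f(x))\big).\tag{2}$$

If $T=\hat T(\mathfrak M)$, then (2) makes $\mathfrak M$ a Kisin module for $T$. The evaluation map $\widehat{\mathcal R}\otimes_{\varphi,\mathfrak S}\mathfrak M\to W(R)\otimes T^\vee$ is $G$-equivariant by the definition of the action on $\hat T$. Its image $\widehat{\mathfrak M}$ is therefore $G$-stable.

Conversely, suppose that $\widehat{\mathfrak M}[1/p]$ is $G$-stable. If $g$ has matrix $\rho(g)$ on $T^\vee$, then its matrix in the basis $\varphi(\mathbf b)$ is

$$\varphi(Y)^{-1}\rho(g)\,g(\varphi(Y)).$$

Since $Y\in GL_d(W(\mathrm{Frac}\,R))$, this matrix depends continuously on $g$, and its entries lie in

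$$\widehat{\mathcal R}[1/p]\cap W(\mathrm{Frac}\,R)=\widehat{\mathcal R}[1/p]\cap W(R)=\widehat{\mathcal R}.$$

Thus $G$ acts continuously on $\widehat{\mathfrak M}$, commuting with $\varphi$. As $G_\infty$ fixes $\varphi(\mathfrak M)$, the action factors through $\hat G$ and defines a weak $(\varphi,\hat G)$-module. The pairing $\widehat{\mathfrak M}\times T\to W(R)$ is $G$-equivariant, so (2) is a $G$-isomorphism $T\cong\hat T(\mathfrak M)$. ∎

## 4. Proof of (ii) ⇒ (i)

Identify $T[1/p]$ with $V$ as $G_L$-representations. The space $U=T^\vee[1/p]$ then has two actions of $G$: the action $\rho$ coming from $T$, and the action $\rho'$ coming from $V$. They agree on $G_L\supset G_\infty$.

Choose a $G$-stable lattice $T'$ in $V$. By (C) and Lemma 3, it has a Kisin module $\mathfrak M'$ such that $\widehat{\mathfrak M'}[1/p]\subset W(R)\otimes_{\mathbb Z_p} U$ is stable under every $g\otimes\rho'(g)$. By (A), $T$ also has a Kisin module $\mathfrak M$.

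By full faithfulness in (A), every $G_\infty$-endomorphism $\delta$ of $U$ comes, after multiplication by a power of $p$, from a morphism $\mathfrak M'\to\mathfrak M$. Therefore

$$(1\otimes\delta)\,\widehat{\mathfrak M'}[1/p]\subset\widehat{\mathfrak M}[1/p].\tag{3}$$

Taking $\delta=1$, and then exchanging $\mathfrak M$ and $\mathfrak M'$, gives $\widehat{\mathfrak M'}[1/p]=\widehat{\mathfrak M}[1/p]$.

For $g\in G$, put $\delta_g=\rho(g)\rho'(g)^{-1}$. If $\gamma\in G_L$, then $g^{-1}\gamma g\in G_L$, so

$$\delta_g\,\rho(\gamma)=\rho(g)\,\rho'(g^{-1}\gamma g)\,\rho'(g)^{-1}=\rho(g)\,\rho(g^{-1}\gamma g)\,\rho'(g)^{-1}=\rho(\gamma)\,\delta_g .$$

Thus (3) applies to $\delta_g$. It follows that

$$g\otimes\rho(g)=(1\otimes\delta_g)\circ(g\otimes\rho'(g))$$

preserves $\widehat{\mathfrak M}[1/p]$. Lemma 3 gives (i). ∎

## 5. Proof of (i) ⇒ (ii)

Take $\mathfrak M$ as in Lemma 3, with basis $\mathbf b$ and $\varphi(\mathbf b)=\mathbf bP$. Put $U=T^\vee[1/p]$. We work inside $B^+_{\rm dR}\otimes U$. Since $Y\in GL_d(B_{\rm dR}^+)$, the tuple $\mathbf b$ is a basis of this module.

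### Step 1. A basis with constant Frobenius matrix

Put $Q=\varphi(P)$ and $\Phi=Q|_{u=0}\in GL_d(F)$. Both $p^rQ^{-1}$ and $p^r\Phi^{-1}$ lie in $M_d(S)$. Define

$$X_n=Q\,\varphi(Q)\cdots\varphi^{n-1}(Q)\cdot\big(\Phi\,\varphi(\Phi)\cdots\varphi^{n-1}(\Phi)\big)^{-1}.$$

Since $u^{p^n}$ divides $\varphi^n(Q-\Phi)$, both $X_{n+1}-X_n$ and $X_{n+1}^{-1}-X_n^{-1}$ lie in $p^{-r(n+1)}u^{p^n}M_d(S)$. They tend to $0$ because $u^{p^n}\in\lfloor p^n/e\rfloor!\,S$. So $X_n$ converges to some $X\in GL_d(S[1/p])$. The identity $Q\varphi(X_n)=X_{n+1}\Phi$ gives $Q\varphi(X)=X\Phi$.

Hence $\mathbf x=\varphi(\mathbf b)X$ satisfies $\varphi(\mathbf x)=\mathbf x\Phi$. It is fixed by $G_\infty$, and it is a basis of the $G$-stable $\mathcal R$-module $\mathcal R\cdot\widehat{\mathfrak M}$.

### Step 2. The Galois matrices are polynomials in $t$

Write $g(\mathbf x)=\mathbf xA_g$ with $A_g\in GL_d(\mathcal R)$. Since $g$ commutes with $\varphi$, we have $A_g\Phi=\Phi\varphi(A_g)$. Expand $A_g=\sum C_it^i$ by Lemma 2. Then

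$$C_i=p^i\,\Phi\,\varphi(C_i)\,\Phi^{-1}\qquad\text{in }M_d(S[1/p])\subset M_d(F[[u]]).$$

If $u^j$ were the lowest positive power of $u$ occurring on the left, the lowest on the right would be $u^{pj}$. So $C_i\in M_d(F)$. Frobenius is an isometry of $F$, so the same equation forces $C_i=0$ for large $i$. Thus

$$A_g=A_g(t)\in M_d(F[t])\qquad\text{for all }g\in G.$$

### Step 3. A basis fixed by an open subgroup

Take $\tau,h,a$ as in (1), and put $A=A_\tau$. Since $\tau$ fixes $t$, we have $A_{\tau^n}=A^n$ for all $n\in\mathbb Z$. In particular $A\in GL_d(F[t])$.

We have $c(h\tau)=a\,c(\tau)=c(\tau^a)$, so $h\tau\in\tau^aG_\infty$. Hence $h\tau(\mathbf x)=\tau^a(\mathbf x)$, that is,

$$A(at)=A(t)^a.\tag{4}$$

Setting $t=0$ gives $A(0)^{a-1}=1$. Replacing $\tau$ by $\tau^{a-1}$, which still satisfies (1), we may assume $A(0)=1$.

Taking formal logarithms in (4) gives $\log A(at)=a\log A(t)$. As $a^i\neq a$ for $i\ne1$, the series $\log A(t)$ has only a linear term. So

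$$A(t)=\exp(c(\tau)\,tN)\qquad\text{for some }N\in M_d(F).$$

The matrix $N$ is nilpotent because $A$ is a polynomial. Put

$$\mathbf y=\mathbf x\exp(-\ell N).$$

This is a basis of $B_{\rm dR}\otimes U$ whose members lie in $B_{\rm st}\otimes U$. It is fixed by $G_\infty$. It is also fixed by $\tau$, since $\tau(\ell)=\ell+c(\tau)t$. The stabilizer of the tuple $\mathbf y$ is thus a closed subgroup of $G$ strictly containing $G_\infty$. By Lemma 1, it equals $G_{K_n}$ for some finite $n$.

### Step 4. The stabilizer is normal

For any $g\in G$, we have $g(\mathbf y)=\mathbf yB_g$, where

$$B_g=\exp(\ell N)\,A_g(t)\,\exp\big(-(\ell+c(g)t)N\big)\in M_d(F[\ell,t]).$$

The open subgroup $G_{K_n}\cap gG_{K_n}g^{-1}$ fixes both $\mathbf y$ and $g(\mathbf y)$, so it fixes $B_g$. The entries of $B_g$ are therefore algebraic over $K$. By Lemma 2, $\ell$ and $t$ are algebraically independent over $K$, so these entries lie in $F$.

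Since $G$ acts trivially on $F$, the map $g\mapsto B_g$ is a homomorphism $G\to GL_d(F)$. Its kernel is $G_{K_n}$. So $K_n/K$ is Galois, and Lemma 1 gives $n\le m_0$.

Hence $G_L$ fixes $\mathbf y$. By (D), $U|_{G_L}$ is semi-stable, and $\mathbf y$ is an $F$-basis of $D:=D_{{\rm st},L}(U)$.

### Step 5. The filtration is defined over $K$

We have $\mathbf y=\mathbf bZ$ with $Z=PX\exp(-\ell N)$. Recall that $S[1/p]\subset K[[\ell]]$, and note that $E$ is a uniformizer of $K[[\ell]]$. So both $Z$ and $\ell^rZ^{-1}$ lie in $M_d(K[[\ell]])$. Write

$$Z=\sum_{j\ge0}Z_j\ell^j,\qquad Z_j\in M_d(K).$$

An element of $L\otimes_FD$ has the form $\mathbf yv=\mathbf b\sum_j(Z_jv)\ell^j$ with $v\in L^d$. Since $\mathbf b$ is a basis of $B_{\rm dR}^+\otimes U$ and $\ell$ is a uniformizer of $B_{\rm dR}^+$,

$$\mathrm{Fil}^i(L\otimes_FD)=\{\mathbf yv\ :\ v\in L^d,\ Z_jv=0\text{ for }0\le j<i\}.$$

These linear equations have coefficients in $K$. So the filtration is obtained by extension of scalars from a filtration on $K\otimes_FD$.

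Its jumps lie in $[0,r]$. Indeed, $\mathrm{Fil}^0$ is the whole space. If $\ell^{r+1}$ divides $Zv$, then it divides $(\ell^rZ^{-1})Zv=\ell^rv$, so $v=0$.

We have made $D$ a filtered $(\varphi,N)$-module over $K$ whose base change to $L$ is $D_{{\rm st},L}(U)$. This base change does not alter the $(\varphi,N)$-stable $F$-subspaces of $D$, nor their Hodge and Newton numbers. So $D$ is weakly admissible over $K$.

By (D), $D\cong D_{{\rm st},K}(V^\vee)$ for a semi-stable representation $V$ of $G$ with weights in $[0,r]$. Base change gives $D_{{\rm st},L}(V^\vee)\cong D_{{\rm st},L}(U)$. By (D) again, $V^\vee\cong U$ as $G_L$-representations. Dualizing gives (ii), and the theorem is proved. ∎

**Remark.** The resulting anti-equivalence of categories needs no further input. By (A), a $G$-map $f:\hat T(\mathfrak M')\to\hat T(\mathfrak M)$ comes from a unique map of Kisin modules $\mathfrak M\to\mathfrak M'$. The induced map $\widehat{\mathfrak M}\to\widehat{\mathfrak M'}$ is the restriction of $1\otimes f^\vee$, so it is $G$-equivariant. Thus $\hat T$ is fully faithful, and it is an anti-equivalence onto the category of lattices satisfying (ii), which is Ozeki's $\mathcal C^r_{m_0}$.
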